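\documentclass[reqno,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ai}{Ai}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mb}{\mathbb}
\newcommand{\Sm}{\mathcal S_-}

\title{A short proof of the Tracy--Widom to Gaussian crossover\\ for periodic TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baik, Liu and Silva proved that the limiting one-point distribution of periodic TASEP passes from a Tracy--Widom law at small times to the Gaussian law at large times. We give a short proof of this result for the step and flat initial conditions. The difficult half is the Gaussian limit. We obtain it by integrating over the circle $|z-\sqrt e|=\sqrt e$, on which the real part of the exponent is the integral of a nonpositive function. No numerical verification is needed.
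\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On the line, the height of a growth model in the KPZ universality class has Tracy--Widom fluctuations. On a ring of size $L$, correlations spread over the whole system by times of order $L^{3/2}$, and at much later times the fluctuations are Gaussian. For the totally asymmetric simple exclusion process (TASEP), the one-point distribution on the intermediate scale was found by Prolhac \cite{P16} and, rigorously, by Baik and Liu \cite{BL}. For the periodic step initial condition it is
\begin{equation}\label{eq:F}
F(x;\tau,\gamma)=\oint V(z)\det(\mb I-\mb K_z)\frac{dz}{2\pi i z},\qquad V(z):=e^{xA_1(z)+\tau A_2(z)+2B(z)}.
\end{equation}
Here $x\in\R$, $\tau>0$ and $\gamma\in\R$ are the scaled height, time and position. The contour is any positively oriented circle $|z|=r<1$, and the integrand is defined in Section~\ref{sec:def}.

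The crossover of $F$ between the two classical laws was conjectured in \cite{BL} and proved by Baik, Liu and Silva \cite{BLS}. We prove it again, directly from \eqref{eq:F} and without using any result of \cite{BLS}. That paper also contains a tail estimate and differential equations. Those are independent of the crossover, and we do not revisit them.

\subsection{Large time limit}

Throughout, $\sigma:=\pi^{1/4}/\sqrt2$ and $\mathcal N$ is the standard normal distribution function.

\begin{thm}[{\cite[Theorem 1.5]{BLS}}]\label{thm:large}
For every $\hat x\in\R$, uniformly in $\gamma\in\R$,
\[
\lim_{\tau\to\infty}F(-\tau+\sigma\hat x\sqrt\tau;\tau,\gamma)=\mathcal N(\hat x).
\]
\end{thm}

To our knowledge, the only earlier proof is the one in \cite[Sections 3 and 4]{BLS}. The extension to general initial conditions by Baik, Liao and Liu \cite{BLL} is deduced from the step and flat cases by monotonicity. The proof in \cite{BLS} first reduces the determinant to two terms. It continues the second term to a two-sheeted Riemann surface, and finds its behavior at a boundary point of the second sheet by integrating across both sheets. It then applies steepest descent along a contour in three parts. The reduction uses numerical constants to several digits, and the decay along the contour is checked by numerical integration and a plot.

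We also start by isolating these two terms. Our main new observation concerns the function $f=A_2-A_1$, which is the coefficient of $\tau$ in the exponent of $V$ when $x\approx-\tau$. It satisfies
\begin{equation}\label{eq:ref}
\re f(z)=\frac1{2\pi}\int_\R (y^2-1)\log\big|1-ze^{-y^2/2}\big|\,dy .
\end{equation}
On the circle $|1-ze^{-1/2}|=1$, both factors in the integrand change sign exactly at $y=\pm1$, and their signs are opposite. This circle is therefore a global descent contour through the saddle point $z=0$.

To reach the circle we have to cross the branch cut $[1,\infty)$. We do so by keeping the two terms together, since a parity argument shows that their sum has no branch point at $z=1$. This cancellation is not new. Prolhac \cite{P20} showed that the terms of the Fredholm expansion are permuted by analytic continuation, and the case we use is implicit in \cite[Section 3]{BLS}.

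\subsection{Small time limit}

\begin{thm}[{\cite[Theorem 1.6]{BLS}}]\label{thm:small}
Given $x_0\in\R$, there are $C,c,\tau_0>0$ such that
\[
\big|F(\tau^{1/3}x;\tau,0)-F_{\mathrm{GUE}}(x)\big|\le Ce^{-c\tau^{-2/3}}e^{-c(x-x_0)},\qquad 0<\tau<\tau_0,\quad x\ge x_0 .
\]
\end{thm}

This is the easier half. Its mechanism is the one found in \cite{BLS}: the kernel is a Riemann sum for the Airy integral. We only shorten the argument, by using Poisson summation in trace norm. More general small time limits were obtained recently by Aggarwal, Corwin and Schmid \cite{ACS} from the periodic directed landscape, and by Matetski and Remenik \cite{MR} from a new multipoint formula.

\subsection{Organization of the paper}

Section~\ref{sec:def} defines the integrand of \eqref{eq:F} and expands the determinant. Section~\ref{sec:cont} contains the parity argument. Theorems~\ref{thm:large} and~\ref{thm:small} are proved in Sections~\ref{sec:large} and~\ref{sec:small}. Section~\ref{sec:flat} treats the flat initial condition.

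\section{One point distribution}\label{sec:def}

\subsection{Definitions and integral formulas}

Logarithms and powers take their principal values. The polylogarithm $\Li_s(z)=\sum_{n\ge1}n^{-s}z^n$ continues analytically to $\Omega:=\C\setminus[1,\infty)$. Hence so do
\[
A_1(z):=-\frac{\Li_{3/2}(z)}{\sqrt{2\pi}},\qquad A_2(z):=-\frac{\Li_{5/2}(z)}{\sqrt{2\pi}},\qquad B(z):=\frac1{4\pi}\int_0^z\Li_{1/2}(y)^2\,\frac{dy}y ,
\]
all of which vanish at $0$. In the sector $3\pi/4<\arg\xi<5\pi/4$, set
\[
Q(\xi):=\sqrt{\frac2\pi}\int_{-\infty}^\xi\Li_{1/2}(e^{-s^2/2})\,ds,\qquad \Phi(\xi):=-\frac\tau3\xi^3+x\xi-Q(\xi).
\]
For $0<|z|<1$, this sector contains $\Sm:=\{\xi: e^{-\xi^2/2}=z,\ \re\xi<0\}$. The determinant in \eqref{eq:F} is the Fredholm series of the kernel
\[
K_z(\xi_1,\xi_2):=\sum_{\eta\in\Sm}\frac{e^{\Phi(\xi_1)+\Phi(\eta)+\frac\gamma2(\xi_1^2-\eta^2)}}{\xi_1\eta(\xi_1+\eta)(\eta+\xi_2)},\qquad \xi_1,\xi_2\in\Sm .
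\]
For any $z\neq0$, a solution $\xi=-a+ib$ of $e^{-\xi^2/2}=z$ satisfies
\begin{equation}\label{eq:ab}
b^2=a^2+2\log|z|,\qquad ab\in\arg z+2\pi\Z,\qquad \re\Big(-\frac{\xi^3}3\Big)=-2a\log|z|-\frac23a^3 .
\end{equation}

\begin{lem}\label{lem:int}
(a) Formula \eqref{eq:ref} holds for $f=A_2-A_1$ and all $z\in\Omega$.

(b) We have $|Q(\xi)|\le-\log(1-|z|)$ for $\xi\in\Sm$. Moreover, $e^{-Q(\xi)}/\xi^2\to2$ as $\xi\uparrow0$.
\end{lem}

\begin{proof}
Expanding the logarithm for $|z|<1$ gives
\[
A_1(z)=\frac1{2\pi}\int_\R\log(1-ze^{-y^2/2})\,dy,\qquad A_2(z)=\frac1{2\pi}\int_\R y^2\log(1-ze^{-y^2/2})\,dy.
\]
These identities extend analytically to $\Omega$, which proves (a). For (b) we use a variant of \cite[(4.8)]{BL},
\[
Q(\xi)=-\frac1\pi\int_\R\log\big(1-e^{-\xi^2(1+y^2)/2}\big)\frac{dy}{1+y^2}.
\]
Both sides are analytic in the sector and vanish at $-\infty$, and termwise differentiation shows that they have the same derivative for $\xi<0$. The bound on $Q$ follows, because $|e^{-\xi^2(1+y^2)/2}|\le|z|$ on $\Sm$. Finally, as $\xi\uparrow0$, monotone convergence gives
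\[
-Q(\xi)-\log\frac{\xi^2}2\longrightarrow\frac1\pi\int_\R\frac{\log(1+y^2)}{1+y^2}\,dy=\log4. \qedhere
\]
\end{proof}

\subsection{Expansion of the determinant}

For finite sets $P,P'\subset\Sm$ of the same size, let $\Delta(P,P'):=\det\big[(\xi+\eta)^{-1}\big]_{\xi\in P,\eta\in P'}$. The Cauchy--Binet formula turns the Fredholm series into
\begin{equation}\label{eq:series}
\det(\mb I-\mb K_z)=\sum_{|P|=|P'|}(-1)^{|P|}\Delta(P,P')^2\prod_{\xi\in P}\frac{e^{\Phi(\xi)+\gamma\xi^2/2}}{\xi}\prod_{\eta\in P'}\frac{e^{\Phi(\eta)-\gamma\eta^2/2}}{\eta}.
\end{equation}

\begin{lem}\label{lem:gram}
Let $m(\xi):=|e^{\Phi(\xi)}|/(2(\re\xi)^2)$. The term of \eqref{eq:series} indexed by $(P,P')$ has modulus at most $\prod_{P}m(\xi)\prod_{P'}m(\eta)$.
\end{lem}

\begin{proof}
We have $-(\xi+\eta)^{-1}=\int_0^\infty e^{s\xi}e^{s\eta}ds$. Gram's inequality $|\det[\langle v_i,w_j\rangle]|\le\prod_i\|v_i\|\|w_i\|$ in $L^2(0,\infty)$ therefore gives
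\begin{equation}\label{eq:gram}
|\Delta(P,P')|^2\le\prod_{\xi\in P}\frac1{2|\re\xi|}\prod_{\eta\in P'}\frac1{2|\re\eta|}.
\end{equation}
The factors containing $\gamma$ cancel in modulus, since $\re(\xi^2)$ is constant on $\Sm$.
\end{proof}

By \eqref{eq:ab} and Lemma~\ref{lem:int}(b), $m$ is summable over $\Sm$. So \eqref{eq:series} converges absolutely, which justifies the expansion.

\section{Analytic continuation of the two leading terms}\label{sec:cont}

For $z\in\Omega\setminus(-\infty,0]$, let $u=u(z):=-(-2\log z)^{1/2}$. On the two sides of the negative axis we use the boundary values of $u$. In the notation of \eqref{eq:ab}, $u$ is the root with $a>0$ and $ab=\arg z\in[-\pi,\pi]$. The terms $P=P'=\emptyset$ and $P=P'=\{u\}$ of \eqref{eq:series}, multiplied by $V$, add up to
\[
G(z):=V(z)\Big(1-\frac{e^{2\Phi(u)}}{4u^4}\Big).
\]

\begin{lem}\label{lem:parity}
There are analytic functions $E$ and $\psi$ on the disc $U:=\{|u|<2\sqrt\pi\}$, with $E$ even and $\psi$ odd, such that
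\begin{equation}\label{eq:parity}
V(e^{-u^2/2})=\frac{e^{E(u)-\psi(u)}}{-u}\quad\text{if }\re u<0,\qquad e^{\Phi(u)}=2u^2e^{\psi(u)}\quad\text{if }\tfrac{3\pi}4<\arg u<\tfrac{5\pi}4 .
\end{equation}
The function $\psi(u)-xu+\tau u^3/3$ does not depend on $x$ or $\tau$. Consequently
\begin{equation}\label{eq:sinh}
G=V\,(1-e^{2\psi(u)})=2e^{E(u)}\,\frac{\sinh\psi(u)}{u}
\end{equation}
continues to an analytic function of $\log z$ in the disc $|\log z|<2\pi$.
\end{lem}

\begin{proof}
We use the classical expansion \cite[(25.12.12)]{DLMF}
\[
\Li_{1/2}(e^\mu)=\sqrt\pi\,(-\mu)^{-1/2}+\sum_{n\ge0}\zeta(\tfrac12-n)\frac{\mu^n}{n!},\qquad |\mu|<2\pi,\quad\mu\notin[0,\infty).
\]
It shows that, for $u\in U$ with $\re u<0$ and $z=e^{-u^2/2}$,
\[
\ell(u):=\frac{\Li_{1/2}(z)}{\sqrt{2\pi}}=-\frac1u+h(u),
\]
where $h$ is even and analytic on $U$. Since $\frac d{du}=-uz\frac d{dz}$ and $z\Li_s'(z)=\Li_{s-1}(z)$,
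\[
\frac{dA_1}{du}=u\ell=-1+uh,\qquad \frac{dA_2}{du}=-uA_1,\qquad \frac{d(2B)}{du}=-u\ell^2=-\frac1u+2h-uh^2 .
\]
Let $H$ be the odd primitive of $h$. Write $\equiv$ for equality up to an even analytic function on $U$. Integration gives
\begin{equation}\label{eq:odd}
A_1\equiv-u,\qquad A_2\equiv\frac{u^3}3,\qquad 2B\equiv-\log(-u)+2H(u).
\end{equation}
This is the first identity in \eqref{eq:parity}, with $\psi(u):=xu-\tau u^3/3-2H(u)$.

Next, $Q'=2\ell$, so $e^{-Q(u)}$ is a constant multiple of $u^2e^{-2H(u)}$. The constant is $2$ by Lemma~\ref{lem:int}(b). This proves the second identity, and hence \eqref{eq:sinh}. The right side of \eqref{eq:sinh} is even and analytic on $U$, so it is an analytic function of $\log z=-u^2/2$.
\end{proof}

By \eqref{eq:odd}, the functions $A_1,A_2,B$ have continuous boundary values on each side of the cut $(1,e^{2\pi})$. They are therefore bounded on all the contours used below.

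\section{Large time limit}\label{sec:large}

In this section $x=-\tau+\sigma\hat x\sqrt\tau$, with $\hat x$ fixed and $\tau$ large. The positive constants $c,C$ and the implied constants do not depend on $\tau$ or $\gamma$. We have
\begin{equation}\label{eq:V}
V=\exp\big(\tau f+\sigma\hat x\sqrt\tau A_1+2B\big).
\end{equation}
By \eqref{eq:ab}, the coefficient of $\tau$ in both $\re\Phi(\xi)$ and $\re\psi(\xi)$ is
\begin{equation}\label{eq:g}
g(\xi):=\re\Big(-\xi-\frac{\xi^3}3\Big)=a\Big(1-2\log|z|-\frac23a^2\Big).
\end{equation}
We first replace the integrand $V\det(\mb I-\mb K_z)$ by $G$. We then move the contour to a place where $G$ can be replaced by $V$, and finally evaluate the integral of $V$.

\subsection{Truncation of the Fredholm determinant}

Since $\sqrt2/3<1/2$ and $\pi>3$, we can fix $r<1$ so close to $1$ that $\kappa:=1-2\log r$ satisfies
\begin{equation}\label{eq:kappa}
\frac{\sqrt2}3\kappa^{3/2}\le\frac12,\qquad \kappa\le\frac{2\pi}3-1 .
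\end{equation}

\begin{prop}\label{prop:trunc}
With the circle running counterclockwise from $-r-i0$ to $-r+i0$,
\[
F(x;\tau,\gamma)=\int_{|z|=r}G(z)\frac{dz}{2\pi iz}+O(e^{-c\tau}).
\]
\end{prop}

\begin{proof}
Let $|z|=r$. Maximizing \eqref{eq:g} over $a>0$ gives $g(u)\le\frac{\sqrt2}3\kappa^{3/2}\le\frac12$. Every other $\xi\in\Sm$ has $ab=\arg z+2\pi k$ with $k\ne0$. Then $a^2>|ab|\ge(2|k|-1)\pi$, and so $g(\xi)\le-a$ by \eqref{eq:kappa}. On $\Sm$ the function $Q$ is bounded and $a$ is bounded away from $0$, uniformly in $|z|=r$. Hence
\[
m(u)\le e^{\tau/2+O(\sqrt\tau)},\qquad M:=\sum_{\xi\ne u}m(\xi)\le C\sum_{k\ge1}e^{-(\tau-C\sqrt\tau)\sqrt{(2k-1)\pi}}\le e^{-\sqrt\pi\,\tau+O(\sqrt\tau)} .
\]
Let $s_n:=\sum_{|P|=n}\prod_Pm(\xi)$. Then $s_1=m(u)+M$. Also $s_n\le s_1M^{n-1}$, because a set of $n$ roots contains at least $n-1$ roots other than $u$. By Lemma~\ref{lem:gram}, the terms of \eqref{eq:series} that are not kept in $G$ contribute at most
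\[
s_1^2-m(u)^2+\sum_{n\ge2}s_n^2\le 2s_1M+\frac{(s_1M)^2}{1-M^2}\le e^{(1/2-\sqrt\pi)\tau+O(\sqrt\tau)} .
\]
The power series of $f$ gives $|f(z)|\le(2\pi)^{-1/2}\sum_{n\ge2}n^{-3/2}\le 2/\sqrt{2\pi}<1$. Thus $|V|\le e^{\tau+O(\sqrt\tau)}$, and the proposition follows from $3/2<\sqrt\pi$.
\end{proof}

\subsection{A contour made of two circles}

Let
\[
D_0:=\{|z|<\sqrt e\},\qquad D_1:=\{|z-\sqrt e|<\sqrt e\},
\]
and let $\Gamma$ be the positively oriented boundary of $D_0\cup D_1$; see Figure~\ref{fig}. The two circles meet at $\sqrt e\,e^{\pm i\pi/3}$. The contour $\Gamma$ meets the cut $[1,\infty)$ only at $2\sqrt e$.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=0.8]
\draw[gray!60] (-2.3,0)--(1,0);
\draw[gray,line width=1.6pt] (1,0)--(4.5,0);
\draw[dashed] (0,0) circle (0.9);
\draw[dotted] (60:1.65) arc (120:240:1.65);
\draw[thick] (60:1.65) arc (60:300:1.65);
\draw[thick] (-60:1.65) arc (-120:120:1.65);
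\draw[thick] (-1.65,0.05)--(-0.9,0.05) (-1.65,-0.05)--(-0.9,-0.05);
\fill (0,0) circle (1.5pt) node[below left] {$0$};
\fill (1,0) circle (1.5pt) node[below right] {$1$};
\fill (3.3,0) circle (1.5pt) node[below right] {$2\sqrt e$};
\node at (3.2,1.35) {$\Gamma$};
\end{tikzpicture}
\caption{The dashed circle $|z|=r$ is deformed to $\Gamma$ and two segments on the negative axis. The dotted arc is the rest of $\partial D_1$.}\label{fig}
\end{figure}

\begin{lem}\label{lem:circle}
(a) There is $c>0$ such that $\re f(z)\le-c|z|^2$ for $z\in\partial D_1\cap\Omega$.

(b) We have $\re f(z)\le1/\pi$ for $z\in\overline{D_0}\setminus D_1$.
\end{lem}

\begin{proof}
Put $t=e^{-y^2/2}$. If $z\notin D_1$, then $2\re z\le e^{-1/2}|z|^2$, so
\[
|1-zt|^2\ge1+|z|^2t\,(t-e^{-1/2}),\qquad\text{with equality for }z\in\partial D_1 .
\]
For $|y|\le1$ the right side is at least $1$. In both (a) and (b), the range $|y|\le1$ therefore makes a nonpositive contribution to \eqref{eq:ref}.

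For $z\in\partial D_1$, the equality and $\log(1+s)\le s$ give
\[
\re f(z)\le-\frac{|z|^2}{4\pi}\int_{|y|>1}(y^2-1)\,t\,(e^{-1/2}-t)\,dy .
\]
The integrand is positive, which proves (a). For (b) we use $\log|1-zt|\le\sqrt e\,t$ and $(y^2-1)t=-\frac d{dy}(yt)$ to get
\[
\re f(z)\le\frac{\sqrt e}{2\pi}\int_{|y|>1}(y^2-1)\,t\,dy=\frac1\pi. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:one}
We have
\[
F(x;\tau,\gamma)=\int_\Gamma V(z)\frac{dz}{2\pi iz}+O(e^{-c\tau}).
\]
\end{prop}

Note that $V$ jumps at $2\sqrt e$, so this integral is not given by the residue at $0$.

\begin{proof}
Consider the path that runs from $-r$ to $-\sqrt e$ below the negative axis, goes once around $\Gamma$, and returns to $-r$ above the axis. On it, $\log r\le\log|z|\le\log(2\sqrt e)$ and $|\arg z|\le\pi$, so $|\log z|<2\pi$. By Lemma~\ref{lem:parity} and Cauchy's theorem in the variable $\log z$, we may use this path in Proposition~\ref{prop:trunc}.

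Write $G=V-Ve^{2\psi(u)}$. The integrals of $V(z)/z$ over the two segments cancel. Uniformly on the path,
\[
|Ve^{2\psi(u)}|=\exp\big(\tau(\re f(z)+2g(u))+O(\sqrt\tau)\big).
\]
It remains to show that $\re f+2g(u)\le-c$ there.

On the arc of $\partial D_1$ we have $|z|\ge\sqrt e$. So $g(u)\le0$ by \eqref{eq:g}, and Lemma~\ref{lem:circle}(a) gives the claim.

The rest of the path lies in $\overline{D_0}\setminus D_1$. There $\re f<1/3$ by Lemma~\ref{lem:circle}(b), and $a^2(a^2+1)\ge a^2b^2=(\arg z)^2$ by \eqref{eq:ab}.
\begin{itemize}
\item On the arc of $\partial D_0$, $|\arg z|\ge\pi/3$. Hence $a^2>1/2$ and $2g(u)=-\frac43a^3<-\sqrt2/3$.
\item On the segments, $|\arg z|=\pi$. Hence $a^2>5/2$. As $\kappa<7/6$, we get $2g(u)\le2a(\kappa-5/3)<-1$.
\end{itemize}
In both cases $\re f+2g(u)<(1-\sqrt2)/3$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:large}}

Let $\epsilon:=2\pi^{1/4}\tau^{-1/2}$. Since $V$ is analytic near $\overline{D_0}\setminus D_1$, we may replace $\Gamma$ in Proposition~\ref{prop:one} by the boundary of $\{|z|<\epsilon\}\cup D_1$. Substitute $z=\epsilon w$. As $\tau\to\infty$, the contour for $w$ converges to the contour $\Sigma$ that descends the imaginary axis and passes to the left of $0$ along the unit circle.

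Near $0$,
\[
f(z)=\frac{z^2}{8\sqrt\pi}+O(z^3),\qquad A_1(z)=-\frac z{\sqrt{2\pi}}+O(z^2),\qquad B(z)=O(z^2).
\]
So \eqref{eq:V} gives $V(\epsilon w)\to e^{w^2/2-\hat xw}$, locally uniformly in $w$. On $\partial D_1$ we have $|A_1(z)|\le C|z|$ and $|B(z)|\le C$, and Lemma~\ref{lem:circle}(a) gives $|V(\epsilon w)|\le Ce^{-c|w|^2+C|w|}$. Parametrizing by arclength and using dominated convergence, we obtain
\[
\lim_{\tau\to\infty}F(x;\tau,\gamma)=\int_\Sigma e^{w^2/2-\hat xw}\frac{dw}{2\pi iw},
\]
uniformly in $\gamma$. The derivative of the right side in $\hat x$ is
\[
\frac1{2\pi}\int_\R e^{-s^2/2-i\hat xs}\,ds=\frac{e^{-\hat x^2/2}}{\sqrt{2\pi}}.
\]
Moving $\Sigma$ to the line $\re w=-1$ shows that the right side tends to $0$ as $\hat x\to-\infty$. It therefore equals $\mathcal N(\hat x)$. \qed

\section{Small time limit}\label{sec:small}

Let $\mb A_x$ be the operator on $L^2(0,\infty)$ with kernel $\ai(x+s+t)$. We use the formulas \cite{TW,FS}
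\[
F_{\mathrm{GUE}}(x)=\det(\mb I-\mb A_x^2),\qquad F_{\mathrm{GOE}}(x)=\det(\mb I-\mb A_x).
\]
We also use the following bound in the trace norm $\|\cdot\|_1$ \cite[Theorem 3.4]{S}:
\begin{equation}\label{eq:lip}
|\det(\mb I-X)-\det(\mb I-Y)|\le\|X-Y\|_1\,e^{1+\|X\|_1+\|Y\|_1}.
\end{equation}
In this section $\gamma=0$, $\tau\le1$, and the height parameter is $\tau^{1/3}x$ with $x\ge x_0$. Constants depend only on $x_0$. Put $\delta:=\tau^{2/3}$. As in \cite{BLS}, we integrate over $z=e^{-1/(2\delta)+i\theta}$, $|\theta|\le\pi$.

\subsection{The kernel as a Riemann sum}

Let $\zeta(p):=-(1-2ip)^{1/2}$. The points of $\Sm$ are $\xi_k=\tau^{-1/3}\zeta(p_k)$, where $p_k:=\delta(\theta+2\pi k)$ and $k\in\Z$. A diagonal conjugation turns $\mb K_z$ into $\mb J^2$, where $\mb J$ has kernel
\begin{equation}\label{eq:J}
J(\xi,\eta):=-\frac{e^{\Phi(\xi)/2+\Phi(\eta)/2}}{\sqrt{-\xi}\sqrt{-\eta}\,(\xi+\eta)}=\int_0^\infty L(\xi,s)L(\eta,s)\,ds,\qquad L(\xi,s):=\frac{\tau^{1/6}e^{\Phi(\xi)/2+\tau^{1/3}\xi s}}{\sqrt{-\xi}} .
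\end{equation}
The operator $\mb L$ with kernel $L$ is Hilbert--Schmidt. So $\mb J=\mb L\mb L^T$ and $\mb T:=\mb L^T\mb L$ satisfy
\begin{equation}\label{eq:JT}
\det(\mb I-\mb J^j)=\det(\mb I-\mb T^j),\qquad j=1,2.
\end{equation}
Let $R(p)$ be the rank one operator on $L^2(0,\infty)$ with kernel $(-\zeta)^{-1}e^{-\zeta^3/3+\zeta(x+s+t)}$, where $\zeta=\zeta(p)$. Then
\begin{equation}\label{eq:TA}
\mb T=\delta\sum_{k\in\Z}e^{-Q(\xi_k)}R(p_k),\qquad \mb A_x=\frac1{2\pi}\int_\R R(p)\,dp .
\end{equation}
The second identity is $\ai(y)=\frac1{2\pi i}\int e^{-\zeta^3/3+y\zeta}d\zeta$ along the hyperbola $\zeta(\R)$, on which $d\zeta=-i\,dp/\zeta$.

\begin{lem}\label{lem:trap}
We have $\|\mb A_x\|_1\le C$ and $\|\mb T-\mb A_x\|_1\le Ce^{-1/(4\delta)}e^{-(x-x_0)/2}$.
\end{lem}

\begin{proof}
This is the usual estimate for the trapezoidal rule with an analytic integrand. Let $|\im p|\le1/4$ and $a=-\re\zeta(p)$. Then $\re(\zeta^2)\in[\frac12,\frac32]$ and $a^2\ge\max(\frac12,|\re p|)$. Hence
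\[
\|R(p)\|_1=\frac{|e^{-\zeta^3/3+x\zeta}|}{2a|\zeta|}\le e^{a(3/2-x)-2a^3/3}\le Ce^{-|\re p|}e^{-(x-x_0)/2}.
\]
This bounds $\|\mb A_x\|_1$. By Lemma~\ref{lem:int}(b), deleting the factors $e^{-Q(\xi_k)}$ in \eqref{eq:TA} changes $\mb T$ by at most $Ce^{-1/(2\delta)}e^{-(x-x_0)/2}$ in trace norm. Poisson summation gives
\[
\delta\sum_{k\in\Z}R(p_k)=\sum_{n\in\Z}\frac{e^{in\theta}}{2\pi}\int_\R R(p)e^{-inp/\delta}\,dp .
\]
The term $n=0$ is $\mb A_x$. For $n\neq0$, shift the path to $\im p=-\frac14\operatorname{sgn}n$. The $n$th term then has trace norm at most $Ce^{-|n|/(4\delta)}e^{-(x-x_0)/2}$, and we sum over $n\neq0$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:small}}

Since $V$ is analytic in the unit disc and $V(0)=1$, \eqref{eq:F} and \eqref{eq:JT} give
\begin{equation}\label{eq:diff}
F(\tau^{1/3}x;\tau,0)-F_{\mathrm{GUE}}(x)=\oint V(z)\big(\det(\mb I-\mb T^2)-\det(\mb I-\mb A_x^2)\big)\frac{dz}{2\pi iz}.
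\end{equation}
For small $\tau$ we have $|\tau^{1/3}A_1(z)|\le1/4$ on the contour, so $|V(z)|\le Ce^{(x-x_0)/4}$. By Lemma~\ref{lem:trap} and \eqref{eq:lip}, the right side of \eqref{eq:diff} has modulus at most $Ce^{-\tau^{-2/3}/4}e^{-(x-x_0)/4}$. \qed

\section{Flat initial condition}\label{sec:flat}

Let $F_1(x;\tau)$ be the limiting distribution for the flat initial condition \cite{BL}. After a diagonal conjugation of its kernel, its definition reads
\[
F_1\Big(\frac x2;\frac\tau2\Big)=\oint V_1(z)\det(\mb I-\mb J)\frac{dz}{2\pi iz},\qquad V_1(z):=\frac{e^{\frac12(xA_1(z)+\tau A_2(z))+B(z)}}{(1-z)^{1/4}},
\]
where $\mb J$ is given by the first formula in \eqref{eq:J}.

\begin{thm}[{\cite[Theorems 8.1 and 8.2]{BLS}}]
For every $\hat x\in\R$, $F_1(-\tau+\sigma\hat x\sqrt\tau;\tau)\to\mathcal N(\hat x)$ as $\tau\to\infty$. Moreover, the bound of Theorem~\ref{thm:small} holds for $|F_1(\tau^{1/3}x;\tau)-F_{\mathrm{GOE}}(2^{2/3}x)|$.
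\end{thm}

\begin{proof}
For large $\tau$ we use the notation of Section~\ref{sec:large}. The Fredholm series is
\[
\det(\mb I-\mb J)=\sum_P(-1)^{|P|}\Delta(P,P)\prod_{\xi\in P}\frac{e^{\Phi(\xi)}}{\xi},
\]
and by \eqref{eq:gram} its terms are bounded by $\prod_Pm(\xi)$. On $|z|=r$, the terms other than $P=\emptyset$ and $P=\{u\}$ contribute at most
\[
M+\sum_{n\ge2}s_n\le e^{(1/2-\sqrt\pi)\tau+O(\sqrt\tau)}.
\]
They can therefore be dropped, as in Proposition~\ref{prop:trunc}.

The function $(1-e^{-u^2/2})/u^2$ is even and has no zeros in $U$. So \eqref{eq:odd} gives $V_1=e^{E_1(u)-\psi(u)/2}/(-u)$, with $E_1$ even and analytic on $U$. The two remaining terms, multiplied by $V_1$, add up to
\[
V_1\,(1-e^{\psi(u)})=2e^{E_1(u)}\,\frac{\sinh(\psi(u)/2)}{u},
\]
which is again analytic for $|\log z|<2\pi$. The exponential rates of $V_1$ and $V_1e^{\psi}$ are half those of $V$ and $Ve^{2\psi}$. The contours and inequalities of Section~\ref{sec:large} thus give
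\[
\lim_{\tau\to\infty}F_1\Big(-\frac\tau2+\sigma\frac{\hat x}{\sqrt2}\sqrt{\frac\tau2};\frac\tau2\Big)=\int_\Sigma e^{\frac12(w^2/2-\hat xw)}\frac{dw}{2\pi iw}=\mathcal N\Big(\frac{\hat x}{\sqrt2}\Big).
\]
This is the first claim.

For small $\tau$, use \eqref{eq:JT} with $j=1$. It gives the analogue of \eqref{eq:diff} for $F_1(\tau^{1/3}x/2;\tau/2)-F_{\mathrm{GOE}}(x)$, with $V_1,\mb T,\mb A_x$ in place of $V,\mb T^2,\mb A_x^2$. Lemma~\ref{lem:trap} and \eqref{eq:lip} yield the same bound as before. Replacing $(\tau,x,x_0)$ by $(2\tau,2^{2/3}x,2^{2/3}x_0)$ proves the second claim.
\end{proof}

\end{document}
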